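\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\GL}{\on{GL}}
\newcommand{\SU}{\on{SU}}
\newcommand{\rk}{\on{rk}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bbC}{\mathbb{C}}
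\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}

\title{Ulrich bundles on Fano schemes of intersections of quadrics and moduli of bundles on hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herzog, Ulrich and Backelin used generalized Clifford algebras to show that every complete intersection carries an Ulrich sheaf.

We prove the same for the Fano scheme of linear spaces, of any dimension, on a complex intersection of any number of quadrics, provided that this scheme is integral of the expected dimension. In particular, the moduli space of rank two bundles with fixed odd determinant on a hyperelliptic curve of any genus has an Ulrich bundle for the theta polarization. The proof lifts a Frobenius pushforward to characteristic zero by means of quantum matrices at a root of unity. For Fano schemes of lines we also give an explicit Ulrich bundle in terms of Clifford algebras.
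\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{Ulrich sheaf} on a projective scheme $Z\subset\bbP^M$ of dimension $d$ is a nonzero coherent sheaf $\cE$ such that
\begin{equation}\label{ulrichdef}
H^*(Z,\cE(-i))=0\qquad\text{for }1\leq i\leq d.
\end{equation}
The basic examples are the spinor bundles on a quadric, which come from modules over its Clifford algebra. Herzog, Ulrich and Backelin extended this construction to all complete intersections \cite{HUB}. Their generalized Clifford algebras rest on the identity
\begin{equation}\label{freshman}
(m_1+\cdots+m_r)^\ell=m_1^\ell+\cdots+m_r^\ell,
\end{equation}
which holds when $m_im_j=\zeta m_jm_i$ for all $i<j$ and $\zeta$ is a primitive $\ell$th root of unity.

Eisenbud, Schreyer and Weyman asked whether every embedded variety has an Ulrich sheaf \cite{ESW}; see \cite{Bea} for a survey. Over $\bbC$ the answer is now known to be negative, by examples of Anghel for smooth surfaces \cite{Ang} and of Lopez in higher dimension \cite{Lop}. Existence for a given polarization must therefore come from the geometry of the variety at hand.

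After complete intersections, a natural class to consider is that of their Fano schemes of linear spaces. These are zero loci of vector bundles on Grassmannians, so the theorem of \cite{HUB} does not apply to them. Grassmannians themselves have equivariant Ulrich bundles \cite{CMR}, but already on isotropic Grassmannians, where there is only one form, irreducible equivariant Ulrich bundles are rare \cite{Fon}.

The case of two quadrics is of particular interest. By a theorem of Desale and Ramanan \cite{DR}, it includes the moduli space $\SU_C(2,L)$ of stable rank two bundles with fixed determinant $L$ of odd degree on a hyperelliptic curve $C$. In genus two this space is itself an intersection of two quadrics, and its Ulrich bundles were described by Cho, Kim and Lee \cite{CKL}. That work has been extended to intersections of two quadrics of higher dimension \cite{ES22,JLM}. To our knowledge, existence on $\SU_C(2,L)$ has remained open in every genus greater than two.

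To state our results, fix a complex vector space $V$ of dimension $n$, with quadratic forms $q_1,\dots,q_c$ and alternating forms $\omega_1,\dots,\omega_{c'}$. Let $Z\subset\Gr(k,V)$ be the scheme of $k$-dimensional subspaces which are isotropic for all of them. When $c'=0$, this is the Fano scheme of $(k-1)$-planes on the intersection of the quadrics $q_j=0$. Its expected dimension is
\begin{equation}\label{expdim}
d=k(n-k)-\sigma,\qquad \sigma=c\binom{k+1}{2}+c'\binom{k}{2}.
\end{equation}

\begin{theorem}\label{maintheorem}
Suppose that $Z$ is integral of the expected dimension. Then $Z$ carries an Ulrich sheaf for the Pl\"ucker embedding. If $Z$ is smooth, this sheaf is a vector bundle.
\end{theorem}

No other genericity assumption is made on the forms. Thus we obtain the following for every hyperelliptic curve, not only for a general one.

\begin{corollary}\label{modulicorollary}
Let $C$ be a smooth complex hyperelliptic curve of genus $g\geq2$ and $L$ a line bundle of odd degree on $C$. Then $\SU_C(2,L)$ carries an Ulrich bundle for the ample generator $\Theta$ of its Picard group.
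\end{corollary}

The proof has two parts. First we reduce $Z$ modulo a prime $p$ and construct a complex, restricted from the ambient projective space, which satisfies \eqref{ulrichdef} for the polarization $\cO(\ell)$, where $\ell$ is a high power of $p$. Its Frobenius pushforward then satisfies \eqref{ulrichdef} for $\cO(1)$. The complex is built from the line bundles on $(\bbP^1)^d$ that Eisenbud and Schreyer used to construct supernatural bundles \cite{ES09}. Such Frobenius pushforwards already give asymptotically Ulrich sheaves in the work of Ma and of Iyengar, Ma and Walker \cite{Ma,IMW}; what we need here is exact vanishing.

The second part is to return to characteristic zero. We do not lift the Frobenius morphism. Instead we lift an iterated extension of copies of the Frobenius pushforward, using a $\GL_k$-equivariant version of \eqref{freshman} in which the variables are the entries of a quantum matrix. This is where the degree of the forms is used.

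The ranks obtained in this way are large, and we do not estimate them. For lines there is an explicit answer. Let $\cU$ be the tautological subbundle, let $\Cl_j$ be the Clifford algebra of $q_j$, and put
\begin{equation}\label{cliffordsheaf}
\cF_j=\on{coker}\left(\cU\otimes\Cl_j\to\cO_Z\otimes\Cl_j\right).
\end{equation}
The even part of $\cF_j$ is the restriction to $Z$ of the Fourier--Mukai kernel that Shah constructs on orthogonal Grassmannians \cite{Sha}.

\begin{theorem}\label{linestheorem}
Let $k=2$ and $c'=0$, and suppose that $Z$ has the expected dimension $d=2n-4-3c\geq1$. Then
\[\Sym^{n-c-3}\cU^\vee\otimes\cF_1\otimes\cdots\otimes\cF_c\]
is an Ulrich bundle on $Z$.
\end{theorem}

\subsection*{Outline of the paper}
Section \ref{backgroundsection} collects the facts we need about Ulrich sheaves, block matrices and quantum matrices. In Section \ref{rootsection} we construct the sheaves which lift Frobenius pushforwards. Section \ref{multiplicationsection}, which is independent of Section \ref{rootsection}, studies multiplication maps on cohomology and produces the complex to be lifted. The two are combined in Section \ref{proofsection} to prove Theorem \ref{maintheorem} and Corollary \ref{modulicorollary}. In Section \ref{linessection} we prove Theorem \ref{linestheorem} and discuss the cases which remain open.

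\section*{Conventions}
We write $\Gr=\Gr(k,V)\subset\bbP^M$ for the Pl\"ucker embedding, whose coordinates are indexed by the $k$-element subsets $I\subset\{1,\dots,n\}$. The scheme $Z$ is the zero locus of a section of $(\Sym^2\cU^\vee)^{\oplus c}\oplus(\bigwedge^2\cU^\vee)^{\oplus c'}$. When it has the expected dimension, it is a local complete intersection and hence Cohen--Macaulay. If $k=1$ we take $c'=0$. We write $\one=(1,\dots,1)$.

\section{Background}\label{backgroundsection}

\subsection{Ulrich sheaves}
Over an infinite field, a nonzero sheaf on $Z$ is Ulrich if and only if its pushforward under a finite linear projection $Z\to\bbP^d$ is a trivial bundle. In particular, an Ulrich sheaf on a smooth variety is locally free \cite{ESW,Bea}. It is enough to find a complex with the right vanishing.

\begin{lemma}\label{complexlemma}
Let $Z\subset\bbP^M$ be a closed subscheme of dimension $d$ over an infinite field. Let $\cK$ be a bounded complex of coherent sheaves on $\bbP^M$ whose cohomology sheaves are $\cO_Z$-modules, and suppose that $R\Gamma(\cK(-i))=0$ for $1\leq i\leq d$. Then every nonzero cohomology sheaf of $\cK$ is an Ulrich sheaf on $Z$.
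\end{lemma}

\begin{proof}
Let $\pi$ be a linear projection to $\bbP^d$ whose center is disjoint from $Z$. It is affine on its domain and finite on $Z$, so the cohomology sheaves of $R\pi_*\cK$ are the coherent sheaves $\pi_*\mathcal H^j(\cK)$. By hypothesis $R\pi_*\cK$ is right orthogonal to $\cO(1),\dots,\cO(d)$. By Beilinson's theorem it is therefore a direct sum of shifts of $\cO$.
\end{proof}

\subsection{Block matrices}
Our cohomological vanishings will come from the following criterion. It combines King's characterization of semistable quiver representations \cite{Kin} with the theorem that semi-invariants are spanned by determinants \cite{DW}, applied to a quiver with one source and several sinks. It holds in every characteristic.

\begin{proposition}[\cite{Kin,DW}]\label{blockprop}
Let $E$ and $E_1,\dots,E_r$ be finite-dimensional vector spaces over an algebraically closed field, and let $\Lambda_\beta$ be a linear space of maps $E\to E_\beta$. Let $\mu_\beta$ be positive rational numbers such that $\sum_\beta\mu_\beta\dim E_\beta=\dim E$ and
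\[\sum_\beta\mu_\beta\dim(\Lambda_\beta W)\geq\dim W\qquad\text{for every subspace }W\subset E.\]
Then for all sufficiently divisible $u$, a general block matrix $E^{\oplus u}\to\bigoplus_\beta E_\beta^{\oplus u\mu_\beta}$ with entries in the spaces $\Lambda_\beta$ is invertible.
\end{proposition}

\subsection{Quantum matrices}
Let $\ell>1$ be odd, and let $R$ be a domain of characteristic zero containing a primitive $\ell$th root of unity $\zeta$. A matrix with entries in an $R$-algebra is a \emph{quantum matrix} if each of its $2\times2$ submatrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ satisfies
\[ab=\zeta ba,\quad ac=\zeta ca,\quad bd=\zeta db,\quad cd=\zeta dc,\quad bc=cb,\quad ad-da=(\zeta-\zeta^{-1})bc.\]
Let $A_{m,n}$ be the algebra generated by the entries of the universal $m\times n$ quantum matrix. For a matrix $\bx$, we write $\bx^{(\ell)}$ for the matrix of $\ell$th powers of its entries. The following facts are standard.

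\begin{proposition}[\cite{PW}]\label{quantumprop}
\leavevmode
\begin{enumerate}[(a)]
\item The ordered monomials in the generators form an $R$-basis of $A_{m,n}$, and the $\ell$th powers of the generators are central.
\item If $\bx$ and $\bt$ are quantum matrices and the entries of $\bx$ commute with those of $\bt$, then $\bx\bt$ is a quantum matrix and $(\bx\bt)^{(\ell)}=\bx^{(\ell)}\bt^{(\ell)}$. Quantum minors satisfy the Cauchy--Binet formula.
\item The $\ell$th power of a quantum minor of $\bx$ is the corresponding ordinary minor of $\bx^{(\ell)}$.
\item If $\Delta$ is a quantum minor of $\bx$, and the entry $x$ lies in one of the rows of $\Delta$ and to the left of all of its columns, then $x\Delta=\zeta\Delta x$.
\item The quantum determinant $\det$ is central and group-like in $A_{k,k}$, and $\cG=A_{k,k}[\det^{-1}]$ is a Hopf algebra.
\end{enumerate}
\end{proposition}

These are usually stated over a field; the identities descend to $\bbZ[\zeta]$ by the monomial basis. Left matrix multiplication makes $A_{k,n}$ a left $\cG$-comodule algebra.

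We also use the fundamental theorem of Hopf modules, which is valid over any commutative base ring \cite{BW}. A Hopf module is a left $\cG$-module $N$ with a compatible left coaction. The theorem says that $\cG\otimes N^{\mathrm{co}}\to N$ is an isomorphism, where $N^{\mathrm{co}}$ is the module of coinvariants. Hence $N^{\mathrm{co}}\simeq R\otimes_\cG N$, and the functor $N\mapsto N^{\mathrm{co}}$ on Hopf modules is exact and commutes with base change.

\section{Construction of the root sheaves}\label{rootsection}

Fix an odd prime $p$ and a power $\ell=p^e>1$. Let $\kappa=\overline{\bbF}_p$, and let $R$ be obtained from the Witt vectors of $\kappa$ by adjoining $\zeta$. This is a discrete valuation ring with residue field $\kappa$, in which $\zeta$ reduces to $1$. Let $\varpi$ be a uniformizer and $K$ the fraction field.

In this section we assume that the forms are defined over $\bbZ_p$ in the following way. Each $q_j$ has Gram matrix $gg^{T}$ for some $n\times n$ matrix $g$ over $\bbZ_p$. Each $\omega_j$ has Gram matrix $gJg^T$ for some $n\times2n$ matrix $g$ over $\bbZ_p$, where $J$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

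Let $\phi:\Gr_\kappa\to\Gr_\kappa$ be the $\kappa$-morphism which raises coordinates to the $\ell$th power. Thus $\phi^*\cO(1)=\cO(\ell)$.

\begin{theorem}\label{roottheorem}
Suppose that $Z_\kappa$ has the expected dimension. Then there are $R$-flat coherent sheaves $\cM_t$ on $\Gr_R$, for $t\in\bbZ$, and commuting maps $z_I:\cM_t\to\cM_{t+1}$, one for each Pl\"ucker coordinate, with the following properties.
\begin{enumerate}[(a)]
\item The generic fibers $\cM_t\otimes K$ are $\cO_{Z_K}$-modules.
\item The special fibers $\cM_t\otimes\kappa$ have filtrations of the same positive finite length, which are preserved by the $z_I$. Every graded piece is $\phi_*\cO_{Z_\kappa}(t)$, and $z_I$ acts on it as the pushforward of multiplication by the $I$th Pl\"ucker coordinate.
\end{enumerate}
\end{theorem}

We begin by assembling one $n\times N$ matrix $\mathbf g$ over $\bbZ_p$ from consecutive blocks of columns. First come the matrices $g$ of the forms. After them, for each $I$ in some fixed order, comes the $n\times k$ block whose columns are the standard basis vectors indexed by $I$.

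Let $\bt$ be the universal matrix of $A_{n,N}$, and set
\begin{equation}
B=A_{n,N}/(\bt^{(\ell)}-\mathbf g)\ \otimes_R\ R\langle\gamma_I\rangle/\left(\gamma_I^\ell-1,\ \gamma_I\gamma_{I'}-\zeta^{-k}\gamma_{I'}\gamma_I\text{ for }I<I'\right).
\end{equation}
This is a nonzero finite free $R$-algebra. Its reduction $\overline B=B\otimes\kappa$ is commutative. Since $\ell$ is a power of $p$ and $\mathbf g$ reduces to a matrix over $\bbF_p$, the ring $\overline B$ is local, with residue map $\bt\mapsto\mathbf g$, $\gamma_I\mapsto1$.

Let $\bx$ be the universal matrix of $A_{k,n}$ and put
\[\cA=A_{k,n}\otimes_RB,\qquad \by=\bx\bt.\]
We give $B$ the trivial $\cG$-coaction. By Proposition \ref{quantumprop}, $\by$ is a $k\times N$ quantum matrix with $\by^{(\ell)}=\bx^{(\ell)}\mathbf g$. We identify $\Gr_R$ with the Grassmannian whose Stiefel coordinates are the central elements $\bx^{(\ell)}$.

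To each quadratic form and each alternating form we attach, respectively, the elements
\begin{equation}\label{sdef}
s_{ab}=\sum_{j=1}^n y_{aj}y_{bj}\quad(a\leq b),\qquad\qquad s_{ab}=\sum_{j=1}^n\left(y_{a,2j-1}y_{b,2j}-\zeta y_{a,2j}y_{b,2j-1}\right)\quad(a<b),
\end{equation}
where the columns are numbered within the block of that form. The elements attached to one form span a subcomodule. Indeed, for each $j$ the $j$th summands define a comodule map from the quantum symmetric or exterior square of the vector representation, and \eqref{sdef} is the sum of these maps.

We list all of these elements as $s_1,\dots,s_\sigma$ and define the equivariant left $\cA$-module
\begin{equation}
\mathsf N=\cA/(\cA s_1+\cdots+\cA s_\sigma).
\end{equation}

The flatness of $\mathsf N$ will follow from the next lemma. For a single form, relations of this kind are due to Noumi \cite{Nou}.

\begin{lemma}\label{relationlemma}
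For all $a,b\in\{1,\dots,\sigma\}$, the commutator $s_as_b-s_bs_a$ is a linear combination of the products $s_is_j$ with coefficients in $\varpi R$.
\end{lemma}

\begin{proof}
We may suppose that $\by$ is the universal matrix of $A_{k,N}$. Let $\mu:R^\sigma\otimes R^\sigma\to A_{k,N}$ send $e_i\otimes e_j$ to $s_is_j$. We claim that $\mu$ has rank at most $\binom{\sigma+1}{2}$. Since rank cannot increase under specialization, we may check this after replacing $\zeta$ by an indeterminate $v$ and working over $\bbQ(v)$.

Comodules are then semisimple and decompose as for $\GL_k$. The relations between two columns of $\by$ are given by the braiding of the vector representation. It follows that for two subcomodules involving disjoint sets of columns, one set to the left of the other, the products in the two orders differ by the braiding. In particular, if $S$ and $S'$ are the spans of the elements attached to two different forms, then $SS'=S'S$. It remains to show that $\dim SS\leq\dim\Sym^2S$.

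Write $S$ as the image of $s=\sum_js^{(j)}:V_\lambda\to A_{k,N}$, where $\lambda=(2)$ or $(1,1)$. The tensor square of $V_\lambda$ is multiplicity free. Its antisymmetric part is the single summand $V_\tau$, possibly zero, where $\tau=(3,1)$ or $(2,1,1)$ respectively. On this summand the braiding acts by the scalar
\[-v^{\pm(\on{ct}(\tau)-2\on{ct}(\lambda))},\]
where $\on{ct}$ is the sum of the contents of the boxes of a partition \cite{LR}. We have $\on{ct}(3,1)=2=2\on{ct}(2)$ and $\on{ct}(2,1,1)=-2=2\on{ct}(1,1)$, so the scalar is $-1$. Therefore $s^{(i)}s^{(j)}+s^{(j)}s^{(i)}$ vanishes on $V_\tau$ for $i<j$.

The product $s^{(j)}s^{(j)}$ also vanishes on $V_\tau$. It takes values in the algebra generated by one column, respectively two columns, whose constituents have at most one row, respectively two rows. Thus $ss$ vanishes on $V_\tau$, which proves the claim.

Modulo $\varpi$, the algebra $A_{k,N}$ is a commutative polynomial ring in which the $s_i$ are algebraically independent. Indeed, different forms use different variables, and every symmetric or alternating $k\times k$ matrix over $\kappa$ is a Gram matrix of $k$ vectors in the relevant standard space. Hence $\mu\otimes\kappa$ has rank exactly $\binom{\sigma+1}{2}$, and its kernel is spanned by the tensors $e_a\otimes e_b-e_b\otimes e_a$. So $\mu$ and $\mu\otimes\kappa$ have the same rank, and each of these tensors lifts to $\ker\mu$.
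\end{proof}

\begin{lemma}\label{supportlemma}
The equations of $Z$, regarded as polynomials in $\bx^{(\ell)}$, annihilate $\mathsf N\otimes K$.
\end{lemma}

\begin{proof}
The subring $K[\bx^{(\ell)}]$ is central. The annihilator of $\mathsf N\otimes K$ in this subring is therefore its intersection with the left ideal generated by the $s_i$. This is a subcomodule. By Proposition \ref{quantumprop}(b), the coaction on $K[\bx^{(\ell)}]$ is the usual action of $\GL_k$, so the annihilator is $\GL_k$-stable.

Let $u_1,\dots,u_k$ be the rows of $\bx^{(\ell)}$. For a quadratic form $q$, the summands of $s_{11}$ commute up to $\zeta^4$, so \eqref{freshman} gives $s_{11}^\ell=q(u_1)$. For an alternating form $\omega$, the summands of $s_{12}$ commute up to $\zeta^2$ by Proposition \ref{quantumprop}(d). Hence \eqref{freshman} and Proposition \ref{quantumprop}(c) give $s_{12}^\ell=\omega(u_1,u_2)$.

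Thus $q(u_1)$ and $\omega(u_1,u_2)$ lie in the annihilator. Their $\GL_k$-translates span the equations of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roottheorem}]
Let $D_I$ be the maximal quantum minor of $\bx$ on the columns $I$. Then $D_I^\ell$ is central and is the $I$th Pl\"ucker coordinate of $\bx^{(\ell)}$. Denote localization at $D_I^\ell$ by a subscript $I$, and let $U_I\subset\Gr_R$ be the corresponding affine chart.

We first describe the reduction of $\mathsf N_I$. The ring $\cA_I\otimes\kappa=\kappa[\bx]_I\otimes\overline B$ is commutative. Modulo the maximal ideal of $\overline B$, the $s_i$ become the equations of $Z_\kappa$ in the Stiefel coordinates $\bx$. These have no higher Koszul homology on $\kappa[\bx]_I$, because $Z_\kappa$ has the expected dimension.

Fix a composition series of $\overline B$ by ideals. It filters the Koszul complex of the $s_i$ on $\cA_I\otimes\kappa$ by copies of their Koszul complex on $\kappa[\bx]_I$. Hence the former has no higher homology either, and $\mathsf N_I\otimes\kappa$ has an equivariant filtration with graded pieces
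\begin{equation}\label{gradedpieces}
\kappa[\bx]_I/(\text{equations of }Z_\kappa).
\end{equation}

Next we show that $\mathsf N_I$ is flat over $R$. Suppose that $\varpi x=\sum a_is_i$ in $\cA_I$. Modulo $\varpi$, the vector $(a_i)$ is a combination of Koszul relations. By Lemma \ref{relationlemma}, each Koszul relation lifts to a left linear relation among the $s_i$. After subtracting a combination of these lifts, we may assume that $a_i=\varpi a_i'$ for all $i$. Since $\cA_I$ is torsion free, $x=\sum a_i's_i$. So $\mathsf N_I$ has no $\varpi$-torsion.

We now descend to the Grassmannian. The submatrix of $\bx$ on the columns $I$ defines a map of comodule algebras $\cG\to\cA_I$, which makes $\mathsf N_I$ a Hopf module. Let
\[\cM_t(U_I)=D_I^t\cdot\mathsf N_I^{\mathrm{co}}\]
be the set of elements $x\in\mathsf N_I$ on which the coaction is $x\mapsto\det^t\otimes x$. The ring $\cO(U_I)$ consists of central coinvariant elements of $\cA_I$. Hence these sets are $\cO(U_I)$-modules, and they are compatible with localization to the overlaps of charts. They glue to $R$-flat quasi-coherent sheaves $\cM_t$.

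To check coherence, note that $\mathsf N_I$ is finite over the central subring $R[\bx^{(\ell)}]_I=R[\GL_k]\otimes\cO(U_I)$. The first factor lies in the image of $\cG$. Therefore $\mathsf N_I^{\mathrm{co}}\simeq R\otimes_\cG\mathsf N_I$ is finite over $\cO(U_I)$.

Property (a) follows from Lemma \ref{supportlemma}. For the filtration in (b), recall that taking coinvariants of Hopf modules is exact and commutes with base change. The elements of \eqref{gradedpieces} which transform by $\det^t$ are the sections of $\cO_{Z_\kappa}(t)$ on the $I$th chart, and $\cO(U_I)$ acts on them through $\bx^{(\ell)}$. Hence the graded pieces of $\cM_t\otimes\kappa$ are copies of $\phi_*\cO_{Z_\kappa}(t)$.

Finally, let $\Delta_I$ be the maximal quantum minor of $\by$ on the block of columns belonging to $I$. Proposition \ref{quantumprop}(d) gives
\[s_i\Delta_I=\zeta^2\Delta_Is_i,\qquad \Delta_I\Delta_{I'}=\zeta^k\Delta_{I'}\Delta_I\quad\text{for }I<I'.\]
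So the elements $\Delta_I\gamma_I$ commute with each other, and right multiplication by them is well defined on $\mathsf N$. They transform by $\det$, and therefore define commuting maps $z_I:\cM_t\to\cM_{t+1}$. On \eqref{gradedpieces} we have $\by=\bx\mathbf g$ and $\gamma_I=1$, so $z_I$ acts by the $I$th maximal minor of $\bx$.
\end{proof}

\section{Multiplication maps and products of projective lines}\label{multiplicationsection}

In this section $\kappa$ is any algebraically closed field. We write $H(\cF)$ for the total cohomology of a sheaf $\cF$. For a subspace $W$ of such a space, we write $\nu(W)=\dim W/\dim H(\cF)$ for its relative dimension.

\subsection{Bundles on a product of lines}
Let $\cF$ be a vector bundle on $(\bbP^1)^r$, and let $a\in\bbZ^r$ and $\delta\in\bbZ^r_{\geq0}$. For a subspace $W\subset H(\cF(a))$, put
\[W^\delta=W\cdot H^0(\cO(\delta))\subset H(\cF(a+\delta)).\]

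\begin{lemma}\label{linelemma}
Suppose that for each $j$, either $a_j\geq0$ or $a_j+\delta_j\leq-2$. Then every subspace $W\subset H(\cO(a))$ satisfies
\[\nu(W^\delta)\geq\nu(W)+\theta\,\nu(W)(1-\nu(W)),\qquad \theta=2^{-r}\min_j\frac{\delta_j}{|a_j+1|+\delta_j}.\]
\end{lemma}

\begin{proof}
Replace $W$ by its limit under a general one-parameter subgroup of the diagonal torus. This does not increase $\dim W^\delta$, so we may assume that $W$ is spanned by Laurent monomials. The assertion then concerns the density of the set of neighbors of a set of vertices in a product of $r$ bipartite graphs.

Suppose that $r=1$. Let $A=|a+1|$, and consider a set of $xA>0$ monomials. In $H^0$ it has at least $xA+\delta$ neighbors among the $A+\delta$ monomials of the target. In $H^1$ the graph is the transpose of a graph of the first kind. Applying the previous bound to the non-neighbors shows that there are at least $\min(xA,A-\delta)$ neighbors among the $A-\delta$ monomials. In both cases the density increases by at least $\frac{\delta}{A+\delta}x(1-x)$.

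Now suppose that two graphs satisfy such inequalities with constants $\theta_1,\theta_2\geq0$. It suffices to show that their product does so with the constant $\frac12\min(\theta_1,\theta_2)$. Take a subset of the product with density $x$, and let $x_u$ be the density of its slice over a vertex $u$ of the first graph. We may pass to neighbors in the two factors in either order, and neither step lowers the density.

Starting with the second factor, we gain at least $\theta_2\,\mathbb E[x_u(1-x_u)]$. Starting with the first, the slice over a vertex $u'$ acquires density at least the maximum of $x_u$ over the neighbors $u$ of $u'$. Let $m(t)$ be the proportion of $u$ with $x_u>t$. Integrating over $t$, we gain at least
\[\theta_1\int_0^1m(t)(1-m(t))\,dt=\frac{\theta_1}{2}\,\mathbb E|x_{u_1}-x_{u_2}|\geq\theta_1\on{Var}(x_u),\]
where $u_1$ and $u_2$ are independent and uniform. Since $\mathbb E[x_u(1-x_u)]+\on{Var}(x_u)=x(1-x)$, the lemma follows.
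\end{proof}

Call the pair $(a,\delta)$ \emph{$\alpha$-far} if for every $j$ the integers $a_j$ and $a_j+\delta_j$ have the same sign and absolute value at least $\alpha$.

\begin{lemma}\label{bundlelemma}
Fix a nonzero vector bundle $\cF$ on $(\bbP^1)^r$ and a number $\eta>0$. For all sufficiently large $\alpha$, all $\alpha$-far pairs $(a,\delta)$ and all subspaces $W\subset H(\cF(a))$, the following hold, with implied constants depending only on $\cF$.
\begin{enumerate}[(a)]
\item The space $H(\cF(a))$ is concentrated in degree $\#\{j:a_j<0\}$ and has dimension $(1+O(1/\alpha))\rk\cF\prod_j|a_j|$.
\item We have $\nu(W^\delta)\geq(1-O(1/\alpha))\,\nu(W)$.
\item If $\delta_j\geq\eta|a_j|$ for all $j$ and $\nu(W)\leq1/(4\rk\cF)$, then $\nu(W^\delta)\geq\nu(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first $r+1$ terms of a resolution of $\cF$ by sums of line bundles show that there is no cohomology above the stated degree. Serre duality gives the same below it. The Euler characteristic of $\cF(a)$ has degree at most one in each $a_j$, with top term $\rk\cF\prod_ja_j$. This proves (a).

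Embed $\cF$ as a subbundle of some $\cO(b)^{\oplus m}$. By (a) for the quotient bundle, this induces injections on cohomology in the twists $a$ and $a+\delta$. Filtering by the summands, we obtain subspaces $W_1,\dots,W_m\subset H(\cO(a+b))$ with
\[\dim W=\sum_l\dim W_l,\qquad\dim W^\delta\geq\sum_l\dim W_l^\delta.\]
Now (b) follows from Lemma \ref{linelemma} and (a).

In the situation of (c), each $W_l$ has $\nu(W_l)\leq1/2$, and the constant $\theta$ of Lemma \ref{linelemma} is bounded below in terms of $\eta$ and $r$. So we gain an additional factor $1+\theta/2$, which outweighs $1-O(1/\alpha)$ for large $\alpha$.
\end{proof}

\subsection{Finite covers}
Let $X\subset\bbP^M$ be an integral Cohen--Macaulay variety of dimension $d\geq2$. Multiplication of binary linear forms defines a finite flat map $P=(\bbP^1)^d\to\bbP^d$, under which $\cO(1)$ pulls back to $\cO(\one)$. The fibers of each of the $d$ projections $P\to P'=(\bbP^1)^{d-1}$ map isomorphically onto lines. The resulting family of lines in $\bbP^d$ is the same for all $d$ projections.

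By Bertini's theorem, we may choose a finite linear projection $X\to\bbP^d$ for which the preimage of one of these lines is integral. It is flat because $X$ is Cohen--Macaulay. Put
\begin{equation}
Y=X\times_{\bbP^d}P,
\end{equation}
and let $\cB$ be the pushforward of $\cO_Y$ to $P$, which is a vector bundle. Each of the $d$ maps $f_i:Y\to P'$ is flat and proper. Since geometric integrality is an open condition, its generic fiber is a geometrically integral curve in $\bbP^M_F$, where $F=\kappa(P')$.

Let $\Lambda_m$ denote the space of forms of degree $m$ on $\bbP^M$. These give sections of $\cO_Y(m\one)$. For $\delta\in\bbZ^d_{\geq0}$ define
\begin{equation}
\Gamma_\delta=\sum_{m\geq0}\Lambda_m\cdot H^0(P,\cO(\delta-m\one))\subset H^0(Y,\cO_Y(\delta)).
\end{equation}
The next proposition is the main estimate. By allowing all of $\Gamma_\delta$, it removes the error term from Lemma \ref{bundlelemma}(b).

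\begin{proposition}\label{semistableprop}
Fix $1\leq i\leq d$ and $b\in(0,1)^d$. Let $w=(j-i)_{1\leq j\leq d}$, and put
\[a=\alpha\one+\ell w,\qquad\delta=(\lfloor\ell b_j\rfloor)_{1\leq j\leq d}.\]
If $\alpha$ is sufficiently large, and $\ell$ is sufficiently large in terms of $\alpha$, then $\nu(W\cdot\Gamma_\delta)\geq\nu(W)$ for every subspace $W\subset H(\cO_Y(a))$.
\end{proposition}

\begin{proof}
Put $\eta=\min_jb_j/(2d)$. Fix $\alpha$ so large that Lemma \ref{bundlelemma} applies with this $\eta$ to $\cB$ and to $\cB^\vee\otimes\omega_P$. We also require that for all $m\geq0$ the sheaves
\[\cE_m=f_{i*}\cO_Y((\alpha+m)\one)\]
are locally free and that the corresponding higher direct images vanish. For large $\ell$ the pair $(a,\delta)$ is $\alpha$-far, and $\delta_j\geq\eta\max(|a_j|,|a_j+\delta_j|)$ for all $j$.

Suppose that for infinitely many $\ell$ there is a subspace $W$ with $\nu(W\Gamma_\delta)<\nu(W)$. Let $\nu_0=1/(4\rk\cB)$. By Lemma \ref{bundlelemma}(c), $\nu(W)>\nu_0$. Under Serre duality, $H^0(\cO(\delta))$ multiplies the annihilator of $W\Gamma_\delta$ into the annihilator of $W$. So the same lemma for $\cB^\vee\otimes\omega_P$ gives $\nu(W\Gamma_\delta)<1-\nu_0$. After shrinking $W$ if necessary and passing to a subsequence, we may therefore assume that, as $\ell\to\infty$,
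\begin{equation}\label{assumption}
\nu(W)\to x\in(0,1),\qquad\nu(W\Gamma_\delta)\leq x+o(1).
\end{equation}

Let $w'$ be $w$ with its $i$th entry, which is zero, omitted. We regard $\bbZ^{d-1}$ as the set of vectors in $\bbZ^d$ whose $i$th entry vanishes. Consider the subspaces
\[W_m=W\Lambda_m\subset H(\cO_Y(a+m\one))=H(P',\cE_m(\ell w')),\]
and the subspaces $W_m^{\delta'}$, where $\delta'\in\bbZ^{d-1}$ may depend on $\ell$ and satisfies $0\leq\delta'_j\leq\delta_j/2$. For fixed $m$, their ambient spaces have dimension of order $\ell^{d-1}$.

Call a sequence of vector spaces \emph{negligible} if its dimension is $o(\ell^{d-1})$. A fixed torsion sheaf on $P'$ has cohomology of dimension $O(\ell^{d-2})$ in twists of size $O(\ell)$. Hence a fixed map of sheaves which is generically an isomorphism induces maps on cohomology with negligible kernel and cokernel. We reach a contradiction in four steps.

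\begin{enumerate}[(1)]
\item \underline{The generic fiber.}
Let $C$ be the generic fiber of $f_i$. The generic fiber of $\cE_m$ is $E_m=H^0(C,\cO_C(\alpha+m))$; call its dimension $e_m$. Fix $m$ and take $m'\gg m$. Since $C$ is geometrically integral, multiplication by a nonzero section is injective. So every nonzero proper subspace $E'\subset E_m\otimes\overline F$ satisfies
\begin{equation}\label{strict}
\frac{\dim(E'\Lambda_{m'-m})}{e_{m'}}\geq\frac{h^0(\cO_C(m'-m))}{e_{m'}}>1-\frac1{e_m}\geq\frac{\dim E'}{e_m}.
\end{equation}
By Proposition \ref{blockprop}, there is a matrix
\begin{equation}\label{psi}
\Psi:\cE_m^{\oplus u}\to\cE_{m'}^{\oplus u'}
\end{equation}
of forms of degree $m'-m$ which is generically an isomorphism. Its coefficients may be taken in $\kappa$, because invertibility is a Zariski open condition and $\kappa$ is infinite.

\item \underline{No intermediate space grows.}
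We claim that for every fixed $m\geq0$ and every $\delta'$ as above,
\begin{equation}\label{nogrowth}
\nu(W_m^{\delta'})\leq x+o(1).
\end{equation}
The matrix \eqref{psi} sends $(W_m^{\delta'})^{\oplus u}$ into $(W_{m'}^{\delta'})^{\oplus u'}$ with negligible kernel. Hence $\nu(W_m^{\delta'})\leq\nu(W_{m'}^{\delta'})+o(1)$.

Multiplication by $H^0(P,\cO(\delta-m'\one-\delta'))$ sends $W_{m'}^{\delta'}$ into $W\Gamma_\delta$, and for large $\ell$ the pair of twists involved is $m'$-far. Thus Lemma \ref{bundlelemma}(b) for $\cB$, together with \eqref{assumption}, gives
\[\nu(W_{m'}^{\delta'})\leq x+O(1/m')+o(1).\]
Since $m'$ may be arbitrarily large, this proves \eqref{nogrowth}.

\item \underline{The subspace $W$ is nearly a direct sum of equal pieces.}
We work in the Serre quotient of the category of sequences of finite-dimensional vector spaces by the negligible ones. Every coherent sheaf on $P'$ receives a generic isomorphism from a sum of line bundles. So its twists by $\ell w'$ have negligible cohomology outside degree $i-1$. The functor
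\[\cF\mapsto\left(H^{i-1}(P',\cF(\ell w'))\right)_\ell\]
to the quotient category is therefore exact and kills torsion sheaves. Consequently it factors through passage to the generic fiber, and $\on{End}_F(E_0)$ acts on the image of $\cE_0$.

Let $\cD\subset\on{End}_F(E_0)$ be the $\kappa$-subalgebra of elements which preserve the subobject $W$. We will show that $\cD$ is everything.

Let $h\neq0$ and $h'$ be sections of $\cO_{P'}(\delta')$, for a fixed $\delta'$. By \eqref{nogrowth}, $hW$ has negligible codimension in $W^{\delta'}$, and this space contains $h'W$. Therefore $h'/h\in\cD$. It follows that $\cD$ is an $F$-algebra.

In the same way, take the matrix \eqref{psi} with $m=0$. By \eqref{nogrowth}, $\Psi(W^{\oplus u})$ has negligible codimension in $W_{m'}^{\oplus u'}$. So for every matrix $\Psi'$ of the same size with entries in $\Lambda_{m'}$, the endomorphism $\Psi^{-1}\Psi'$ preserves $W^{\oplus u}$. Its entries therefore lie in $\cD$.

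If $E'\subset E_0\otimes\overline F$ is $\cD$-invariant, we conclude that $\Psi'(E'^{\oplus u})\subset\Psi(E'^{\oplus u})$ for all $\Psi'$. This gives $u'\dim(E'\Lambda_{m'})\leq u\dim E'$. As $ue_0=u'e_{m'}$, the inequality \eqref{strict} forces $E'$ to be zero or the whole space. By Burnside's theorem, $\cD=\on{End}_F(E_0)$.

Choose an injection $\iota:\cO(-b')^{\oplus e_0}\to\cE_0$. Let $W_\circ\subset H(\cO(\ell w'-b'))$ consist of the classes which are sent into $W$ by each of the $e_0$ components of $\iota$. The matrix units preserve $\iota^{-1}(W)$ up to negligible spaces, so $W_\circ^{\oplus e_0}$ has negligible codimension in $\iota^{-1}(W)$. Hence $\nu(W_\circ)\to x$.

\item \underline{Conclusion.}
Take $\delta'_j=\lfloor\delta_j/2\rfloor$ for $j\neq i$. The constant in Lemma \ref{linelemma} for $W_\circ$ is then bounded below by some $\theta>0$ independent of $\ell$. The space $W^{\delta'}$ contains the image of $(W_\circ^{\delta'})^{\oplus e_0}$ under $\iota$, and $\iota$ has negligible kernel on cohomology. Thus
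\[\nu(W^{\delta'})\geq x+\theta x(1-x)-o(1),\]
which contradicts \eqref{nogrowth}.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{complextheorem}
For all sufficiently large $\ell$ there is a two-term complex $\cC$ of sums of line bundles $\cO_Y(a)$, whose differential has entries in the spaces $\Gamma_\delta$, such that $\chi(\cC)\neq0$ and
\[R\Gamma(Y,\cC(-i\ell\one))=0\qquad\text{for }1\leq i\leq d.\]
\end{theorem}

\begin{proof}
For $1\leq\beta\leq d$ let $b^\beta=\varepsilon\one+\frac12\mathbf e_\beta$, where $\mathbf e_\beta$ is the $\beta$th basis vector. As $\varepsilon\to0$, the vector
\[v^\beta=\Big(\prod_{j=1}^d|j-i+b^\beta_j|\Big)_{1\leq i\leq d}\]
tends to a positive multiple of $\mathbf e_\beta$. Fix $\varepsilon\in(0,\frac12)$ so small that the $v^\beta$ form a basis of $\mathbb R^d$ in which the vector $v=((i-1)!\,(d-i)!)_i$ has positive coordinates. Then fix $\alpha$ so that Proposition \ref{semistableprop} applies to every $i$ and every $b^\beta$.

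Put $\delta^\beta=\lfloor\ell b^\beta\rfloor$ and
\[L=\cO_Y(\alpha\one+\ell(1,2,\dots,d)),\qquad L_\beta=L(\delta^\beta).\]
By Lemma \ref{bundlelemma}(a), the spaces $H(L(-i\ell\one))$ and $H(L_\beta(-i\ell\one))$ are concentrated in degree $i-1$. Denote their dimensions by $h_i$ and $h_i^\beta$. As $\ell\to\infty$,
\[\ell^{1-d}(h_i)_i\to e_0\,v,\qquad\ell^{-d}(h^\beta_i)_i\to\rk\cB\cdot v^\beta,\]
where $e_0=\chi(\cO_C(\alpha))$ does not depend on $i$. For large $\ell$ we can therefore solve
\[h_i=\sum_\beta\mu_\beta h_i^\beta\qquad(1\leq i\leq d)\]
in positive rational numbers $\mu_\beta=O(1/\ell)$.

For each $i$ and each subspace $W\subset H(L(-i\ell\one))$, Proposition \ref{semistableprop} gives
\[\sum_\beta\mu_\beta\dim(W\Gamma_{\delta^\beta})\geq\nu(W)\sum_\beta\mu_\beta h_i^\beta=\dim W.\]
Take $u$ sufficiently divisible, and let
\begin{equation}
\cC=\Big[L^{\oplus u}\to\bigoplus_\beta L_\beta^{\oplus u\mu_\beta}\Big]
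\end{equation}
be given by a general matrix with entries in the spaces $\Gamma_{\delta^\beta}$. By Proposition \ref{blockprop}, the vanishing of $R\Gamma(\cC(-i\ell\one))$ is a nonempty open condition on this matrix for each $i$. So all $d$ vanishings hold at once.

For large $\ell$ we have $\sum_\beta\mu_\beta<1$, so $\cC$ has nonzero rank. Hence $t\mapsto\chi(\cC(t\ell\one))$ is a polynomial of degree exactly $d$. Its roots are $-1,\dots,-d$, and therefore $\chi(\cC)\neq0$.
\end{proof}

\begin{remark}
On its own, Theorem \ref{complextheorem} yields Ulrich sheaves only for high multiples of the polarization. For smooth surfaces, existence in that range is due to Coskun and Huizenga \cite{CH}. The examples of \cite{Ang} show that over $\bbC$ some further input, such as Theorem \ref{roottheorem}, is needed to reach a prescribed polarization.
\end{remark}

\section{Proof of Theorem \ref{maintheorem}}\label{proofsection}

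\begin{proof}[Proof of Theorem \ref{maintheorem}]
Points and integral curves have Ulrich sheaves \cite{ESW}, so we assume that $d\geq2$.

Over $\bbC$, the Gram matrices of the forms can be written as $gg^T$ and $gJg^T$, as in Section \ref{rootsection}. Let $R_0\subset\bbC$ be a finitely generated ring containing the entries of these matrices $g$. After inverting one element of $R_0$, all geometric fibers of $Z$ over $\on{Spec}R_0$ are integral of dimension $d$.

By a theorem of Cassels \cite{Cas}, a finitely generated domain of characteristic zero embeds in $\bbZ_p$ for infinitely many primes $p$. Fix such an embedding of $R_0$ with $p$ odd, and let $\kappa=\overline{\bbF}_p$. Then $X=Z_\kappa$ is integral and Cohen--Macaulay. Choose a power $\ell$ of $p$ to which Theorem \ref{complextheorem} applies, and let $\cC$ be the resulting complex. Let $R$, $K$ and $\cM_t$ be as in Section \ref{rootsection} for this $\ell$.

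We first extend $\cC$ to the ambient space over $R$. Lift the linear projection $X\to\bbP^d$ to $R$, and let $\Omega\subset\bbP^M_R$ be its domain of definition. The elements of $\Gamma_\delta$ are polynomials in the coordinates of $\bbP^M$ and $P$, so they extend to $\Omega\times_{\bbP^d}P$. Since $\cC$ has only two terms, any such extension of its differential defines a complex. Push it forward along the finite flat map to $\Omega$, and extend the result to a morphism of coherent sheaves on $\bbP^M_R$.

The homogeneous coordinate ring of $\bbP^M_R$ has finite global dimension. We may therefore replace this morphism by a quasi-isomorphic bounded complex $\cV$ of finite sums of line bundles $\cO(t)$. By construction $\cV|_X$ is quasi-isomorphic to the pushforward of $\cC$, so
\begin{equation}\label{vanishing}
R\Gamma(X,\cV|_X(-i\ell))=0\quad(1\leq i\leq d),\qquad\chi(\cV|_X)\neq0.
\end{equation}

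In the complex $\cV$, replace each $\cO(t)$ by $\cM_t$ and each Pl\"ucker coordinate by the corresponding map $z_I$. As the $z_I$ commute, the result is a bounded complex $\cK$ of $R$-flat coherent sheaves on $\Gr_R$. By Theorem \ref{roottheorem}(b), $\cK\otimes\kappa$ is filtered by a positive number of copies of $\phi_*(\cV|_X)$. The projection formula and \eqref{vanishing} give
\[R\Gamma((\cK\otimes\kappa)(-i))=0\quad(1\leq i\leq d),\qquad\chi(\cK\otimes\kappa)\neq0.\]

The complexes $R\Gamma(\cK(-i))$ are perfect over $R$ and commute with base change. By Nakayama's lemma, and by constancy of the Euler characteristic, the same two statements hold for $\cK\otimes K$. By Theorem \ref{roottheorem}(a), this is a complex of $\cO_{Z_K}$-modules. Lemma \ref{complexlemma} now gives an Ulrich sheaf on $Z_K$.

To return to $\bbC$, let $K_0$ be the fraction field of $R_0$. Spread the Ulrich sheaf out over a finitely generated $K_0$-subalgebra of $K$ and specialize at a general closed point. By generic flatness and semicontinuity, we obtain an Ulrich sheaf on $Z$ over a finite extension of $K_0$. This extension embeds in $\bbC$ over $K_0$, which completes the proof.
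\end{proof}

\begin{proof}[Proof of Corollary \ref{modulicorollary}]
By \cite{DR}, $\SU_C(2,L)$ is isomorphic to the variety of $(g-1)$-dimensional subspaces of $\bbC^{2g+2}$ which are isotropic for a pencil of quadrics with smooth base locus. The scheme $Z$ of such subspaces is smooth \cite{Rei}. It is irreducible of dimension
\[3g-3=(g-1)(g+3)-g(g-1),\]
which is the expected dimension \eqref{expdim}. So Theorem \ref{maintheorem} applies.

Adjunction gives $\omega_Z=\cO(-(2g+2)+2g)=\cO(-2)$. The Picard group of $\SU_C(2,L)$ is $\bbZ\Theta$ and its canonical class is $-2\Theta$ \cite{Ram}. Hence the Pl\"ucker polarization is $\Theta$.
\end{proof}

\section{Fano schemes of lines and spinor bundles}\label{linessection}

We return to $\bbC$ and take $k=2$ and $c'=0$. If $U\subset V$ is isotropic for $q_j$, then $\Cl_j$ is a free module over $\bigwedge^*U$. As in \cite[Section 3]{Sha}, it follows that the sheaf $\cF_j$ of \eqref{cliffordsheaf} is locally free on $Z$, of rank $2^{n-2}$. Following the strategy of that paper, we obtain the vanishing we need from the Borel--Weil--Bott theorem on the ambient Grassmannian.

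\begin{lemma}\label{spinorlemma}
For each $j$ there is a complex on $\Gr(2,V)$, in degrees $-3$ to $0$,
\[\cK_j=\left[\cO(-2)\otimes\Cl_j\to\cU(-1)\otimes\Cl_j\to\cU\otimes\Cl_j\to\cO\otimes\Cl_j\right],\]
whose last map is Clifford multiplication. The local equations of the isotropy condition $q_j|_\cU=0$ act on it null-homotopically.
\end{lemma}

\begin{proof}
For a two-dimensional space $U$, let $D$ be the quotient of the tensor algebra of $U$ in which all squares $u\otimes u$ are made central. In a basis,
\[D=\bbC\langle x,y\rangle/(x^2y-yx^2,\ y^2x-xy^2).\]
This is a cubic Artin--Schelter regular algebra \cite{AS}. The minimal resolution of its trivial right module has $1,2,2,1$ generators, in degrees $0,1,3,4$. It is $\GL(U)$-equivariant, so it has the form
\[0\to(\det U)^{\otimes2}\otimes D\to U\otimes\det U\otimes D\to U\otimes D\to D.\]
The central elements $u^2$ annihilate the trivial module, so they act null-homotopically on the resolution.

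Apply this construction to $\cU$, and tensor over $D$ with the left module $\cO\otimes\Cl_j$. On this module $u^2$ acts by the function $q_j(u)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linestheorem}]
The inequality $d\geq1$ implies that $n-c-3\geq0$. Consider
\[\cK=\Sym^{n-c-3}\cU^\vee\otimes\cK_1\otimes\cdots\otimes\cK_c.\]
By Lemma \ref{spinorlemma}, its cohomology sheaves are $\cO_Z$-modules, and $\mathcal H^0(\cK)$ is the bundle in the statement. By Lemma \ref{complexlemma}, it suffices to show that every term of $\cK(-i)$ is acyclic for $1\leq i\leq d$.

The weights of the terms of $\cK_j$, with respect to $\cU$, are pairs $(a,b)$ with $0\leq a,b\leq2$ and $|a-b|\leq1$. So the terms of $\cK(-i)$ are sums of Schur functors of $\cU^\vee$ with highest weights
\[(\lambda_1,\lambda_2)=(n-c-3-a-i,\,-b-i),\qquad0\leq a,b\leq2c,\quad|a-b|\leq c.\]
By the Borel--Weil--Bott theorem, such a bundle is acyclic if $2-n\leq\lambda_2\leq-1$ or $1-n\leq\lambda_1\leq-2$.

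We always have $\lambda_2\leq-1$. If $\lambda_2<2-n$, then $b+i\geq n-1$. This gives $a+i\geq n-1-c$ and hence $\lambda_1\leq-2$. On the other hand,
\[\lambda_1\geq n-c-3-2c-(2n-4-3c)=1-n.\]
So one of the two conditions always holds.
\end{proof}

When $q_j$ is nondegenerate, $\cF_j$ is a direct sum of restrictions of spinor bundles \cite[Section 5]{Sha}. A nonzero summand of an Ulrich bundle is again Ulrich. So we may replace each such $\cF_j$ by a single spinor bundle $\cS_j$. For $n=8$ the spinor bundles have rank two, and we obtain the following.

\begin{corollary}
Let $C$ be a hyperelliptic curve of genus three. For any two distinct smooth quadrics of the associated pencil, $\Sym^3\cU^\vee\otimes\cS_1\otimes\cS_2$ is an Ulrich bundle of rank $16$ on $(\SU_C(2,L),\Theta)$.
\end{corollary}

\begin{remark}
Two natural extensions of our results remain open. The first is to Fano schemes of hypersurfaces of degree $m\geq3$. The proof of Lemma \ref{relationlemma} uses the irreducibility of $\bigwedge^2(\Sym^2\bbC^k)$, and $\bigwedge^2(\Sym^m\bbC^k)$ is reducible for $m\geq3$ and $k\geq2$. The second is to $\SU_C(2,L)$ for non-hyperelliptic curves. In both cases Section \ref{multiplicationsection} applies without change, so an analogue of Theorem \ref{roottheorem} would be enough.
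\end{remark}

\end{document}
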